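\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\DeclareMathOperator{\im}{Im}

\begin{document}

\begin{center}
{\Large\bf A Short Proof of the Tur\'an Inequalities for\\[5pt] Partitions into Distinct Parts}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip 6mm \noindent {\bf Abstract.}
Dong and Ji showed that the number $q(n)$ of partitions of $n$ into distinct parts is log-concave for $n\ge 33$ and obeys the higher order Tur\'an inequalities for $n\ge 121$. We give a short proof. Instead of expanding the Bessel main term of $q(n)$ asymptotically, we factor it over its zeros and estimate one factor at a time. This settles all $n\ge 200$, and the remaining cases are read from one table.

\section{Introduction}

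This paper gives a short proof of the quadratic and cubic Tur\'an inequalities for the distinct partition function, in their exact ranges. A real sequence $\{\alpha_n\}$ is log-concave at $n$ if $\alpha_n^2\ge\alpha_{n-1}\alpha_{n+1}$. It satisfies the higher order Tur\'an inequality at $n$ if
\begin{equation}\label{turan}
4(\alpha_n^2-\alpha_{n-1}\alpha_{n+1})(\alpha_{n+1}^2-\alpha_n\alpha_{n+2})\ge(\alpha_n\alpha_{n+1}-\alpha_{n-1}\alpha_{n+2})^2 .
\end{equation}
For a positive sequence, these are the discriminant conditions for the Jensen polynomial $\sum_{i=0}^d\binom di\alpha_{n-1+i}X^i$ to have only real zeros when $d=2$ and $d=3$.

For the ordinary partition function, log-concavity from $n=26$ on is due to Nicolas \cite{Nic} and to DeSalvo and Pak \cite{DP}. Chen, Jia and Wang \cite{CJW} obtained \eqref{turan} from $n=95$ on, and Griffin, Ono, Rolen and Zagier \cite{GORZ} treated every degree $d$ for large $n$.

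Let $q(n)$ count the partitions of $n$ into distinct parts, so that
\[
\sum_{n\ge0}q(n)X^n=\prod_{\ell\ge1}(1+X^\ell).
\]
The following theorem was conjectured by Craig and Pun \cite{CP} and proved by Dong and Ji \cite{DJ}.

\begin{thm}[Dong--Ji]\label{main}
The sequence $q(n)$ is log-concave at every $n\ge33$ and satisfies \eqref{turan} at every $n\ge121$. Both inequalities are strict in these ranges.
\end{thm}

Dong and Ji start from Chern's formula for $\eta$-quotients \cite{Chern}. They expand a Bessel function to six terms, verify inequalities between polynomials of high degree, and check $n\le1365$ directly. Explicit expansions of $q(n)$ were developed further by Mukherjee, Zhang and Zhong \cite{MZZ}. Recently Zheng \cite{Zheng} found a saddle-point proof, which uses no modularity and covers $k$-regular partitions for all $k$. It rests on numerical bounds for several integrals and on a computer check of all $n<17000$.

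The proof below uses only the transformation law of $\eta$ and classical facts about the Bessel functions $I_1$ and $J_1$. It needs no asymptotic expansion of $q(n)$ and no computer algebra, and its finite part is printed in full. With the notation of \cite{DJ}, put
\[
\nu(n)=\pi\sqrt{\frac{n+1/24}{3}},\qquad
M(n)=\frac{\sqrt2\,\pi^2}{12}\,\frac{I_1(\nu(n))}{\nu(n)},\qquad
Q(n)=\frac{q(n-1)q(n+1)}{q(n)^2}.
\]
Here $M(n)$ is the first term of the series of Hua \cite{Hua} and Hagis \cite{Hagis}. We first bound the error by a coarse form of the circle method of Hardy and Ramanujan \cite{HR}, in which no root of unity has to be identified. A comparable bound is deduced from Chern's formula in \cite{DJ}.

\begin{thm}\label{error}
If $\nu(n)\ge25$, that is, if $n\ge190$, then
\[
\left|\log\frac{q(n)}{M(n)}\right|<3e^{-2\nu(n)/3}.
\]
\end{thm}

When $Q(n)<1$, define
\[
w(n)=\frac1{\sqrt{1-Q(n)}}=\frac{q(n)}{\sqrt{q(n)^2-q(n-1)q(n+1)}}.
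\]
We shall see that \eqref{turan} for $q(n)$ says exactly that $|w(n+1)-w(n)|\le1$. The next theorem therefore disposes of all $n\ge200$.

\begin{thm}\label{step}
For $n\ge200$ we have $Q(n)<1$ and
\[
|w(n+1)-w(n)|<\frac{\sqrt3}{n^{1/4}}+\frac{24}{n^{3/4}}<1 .
\]
\end{thm}

The main simplification is that $M(n)$ is an infinite product of linear functions of $n$. The second difference of $-\log M(n)$ is thus a sum of positive elementary terms, and no cancellation has to be tracked. Real zeros are a classical source of Tur\'an-type inequalities for special functions; see Skovgaard \cite{Sko} and, for Bessel functions, Baricz and Pog\'any \cite{BP}. The passage from a main term to a partition function through differences of logarithms follows \cite{DP,CWX}.

Section 2 contains two lemmas on $I_1$. Theorems \ref{error} and \ref{step} are proved in Sections 3 and 4, and Theorem \ref{main} in Section 5. Section 6 contains some remarks.

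\section{Two properties of $I_1(s)$}

Let $j_1<j_2<\cdots$ be the positive zeros of $J_1$. We use the classical formulas \cite[9.6.10, 9.6.18, 9.5.10]{AS}
\begin{equation}\label{bessel}
\frac{2I_1(s)}{s}=\sum_{\ell\ge0}\frac{(s/2)^{2\ell}}{\ell!\,(\ell+1)!}
=\frac2\pi\int_{-1}^1\sqrt{1-t^2}\,e^{st}\,dt
=\prod_{r\ge1}\left(1+\frac{s^2}{j_r^2}\right),
\end{equation}
and the bounds
\begin{equation}\label{zeros}
\pi<j_r<\left(r+\tfrac14\right)\pi .
\end{equation}
The lower bound holds because $j_1=3.83\ldots$. The upper bound is also known (see Hethcote \cite{Het}). Indeed, $\sqrt s\,J_1(s)$ solves $u''+(1-\frac3{4s^2})u=0$, so $j_{r+1}-j_r>\pi$ by Sturm's comparison theorem. Hence $j_r-(r+\frac14)\pi$ increases to its limit, which is $0$ by \cite[9.5.12]{AS}.

\begin{lem}\label{ratio}
For $s>0$ and $k\ge1$ we have $I_1(s/k)\le\sqrt k\,e^{s/k-s}I_1(s)$.
\end{lem}

\begin{proof}
The substitution $t=1-u/s$ in \eqref{bessel} gives
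\[
\pi\sqrt s\,e^{-s}I_1(s)=\int_0^{2s}\sqrt{u(2-u/s)}\,e^{-u}\,du ,
\]
and the right side increases with $s$.
\end{proof}

The second lemma contains all that we need to know about the main term.

\begin{lem}\label{product}
Let $\mu(n)=2\log M(n)-\log M(n-1)-\log M(n+1)$. For $n\ge200$,
\[
0<\mu(n)-\mu(n+1)<\frac{2\mu(n+1)}{n}
\qquad\text{and}\qquad
\mu(n+1)>\frac{0.35}{n^{3/2}} .
\]
\end{lem}

\begin{proof}
In the product \eqref{bessel} with $s=\nu(n)$, the $r$th factor is a constant multiple of $n+c_r$, where $c_r=\frac1{24}+3j_r^2/\pi^2$. Therefore
\[
\mu(n)=\sum_{r\ge1}g(n+c_r),\qquad\text{where}\quad g(x)=-\log\left(1-\frac1{x^2}\right)>\frac1{x^2}.
\]
Let $x=n+c_r$. Then $x>n+2$ by \eqref{zeros}, so $(x-1)x>(x-2)(x+1)>n(x+1)$. Since $-g'$ is positive and decreasing,
\[
0<g(x)-g(x+1)<-g'(x)=\frac{2}{(x-1)x(x+1)}<\frac{2}{n(x+1)^2}<\frac{2g(x+1)}{n}.
\]
Summing over $r$ proves the first assertion. By \eqref{zeros} again,
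\[
\mu(n+1)>\sum_{r\ge1}\frac1{\bigl(n+2+3(r+\frac14)^2\bigr)^2}
>\int_{5/4}^\infty\frac{dt}{(n+2+3t^2)^2}
>\frac{\pi}{4\sqrt3\,(n+2)^{3/2}}-\frac{5}{4n^2}.
\]
For $n\ge200$ the right side exceeds $(0.44-0.09)n^{-3/2}$.
\end{proof}

\section{Proof of Theorem \ref{error}}

For $\im\tau>0$, let $\eta(\tau)=e^{\pi i\tau/12}\prod_{\ell\ge1}(1-e^{2\pi i\ell\tau})$ and
\[
F(\tau)=\frac{\eta(2\tau)}{\eta(\tau)}=\sum_{n\ge0}q(n)e^{2\pi i(n+1/24)\tau}.
\]
We recall two standard facts \cite[Chapters 2 and 3]{Ap}. First, every $SL_2(\mathbb Z)$-orbit in the upper half-plane contains a point with imaginary part at least $\sqrt3/2$. Second, for $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in SL_2(\mathbb Z)$ with $c>0$,
\begin{equation}\label{eta}
\eta\left(\frac{a\tau+b}{c\tau+d}\right)=\varepsilon\,(c\tau+d)^{1/2}\,\eta(\tau),
\end{equation}
where $\varepsilon$ has modulus $1$ and does not depend on $\tau$.

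For a reduced fraction $h/k$ with $k\ge1$ and a complex number $\tau\ne h/k$, put
\[
Y=Y_{h/k}(\tau)=\frac{\im\tau}{|k\tau-h|^2}.
\]

\begin{lem}\label{local}
Let $Y\ge\sqrt3/2$. If $k$ is even, then $|F(\tau)|<1$. If $k$ is odd, then $|F(\tau)-P_{h/k}(\tau)|<0.06$, where
\[
P_{h/k}(\tau)=\frac{\omega_{h/k}}{\sqrt2}\exp\left(\frac{\pi i}{24k(k\tau-h)}\right)
\]
for a constant $\omega_{h/k}$ of modulus $1$, and $\omega_{0/1}=1$.
\end{lem}

\begin{proof}
Choose integers $a,b$ with $ah+bk=-1$, taking $a$ even if $k$ is odd. Put
\[
z=\frac{a\tau+b}{k\tau-h}=\frac ak-\frac1{k(k\tau-h)} .
\]
Then $\im z=Y$, and $\rho=e^{-\pi Y}<0.066$.

If $k$ is even, the matrix $\left(\begin{smallmatrix}a&2b\\k/2&-h\end{smallmatrix}\right)$ sends $2\tau$ to $2z$. So \eqref{eta} gives
\[
|F(\tau)|=|F(z)|\le\rho^{1/12}\prod_{\ell\ge1}(1+\rho^{2\ell})<1 .
\]
If $k$ is odd, the matrix $\left(\begin{smallmatrix}a/2&b\\k&-2h\end{smallmatrix}\right)$ sends $2\tau$ to $z/2$. So \eqref{eta} gives, for some constant $\varepsilon'$ of modulus $1$,
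\[
F(\tau)=\frac{\varepsilon'}{\sqrt2}\,\frac{\eta(z/2)}{\eta(z)}
=P_{h/k}(\tau)\prod_{\ell\ge1}\bigl(1-e^{\pi i(2\ell-1)z}\bigr).
\]
The product is within $1.1\rho$ of $1$, and $|P_{h/k}(\tau)|=\rho^{-1/24}/\sqrt2$. The error is thus at most $1.1\rho^{23/24}/\sqrt2<0.06$. For $h/k=0/1$, take $a=0$ and $\tau=i$ to see that $\omega_{0/1}=1$.
\end{proof}

Since $|P_{h/k}(\tau)|=e^{\pi Y/24}/\sqrt2$ for all $\tau\ne h/k$, we also have
\begin{equation}\label{small}
|P_{h/k}(\tau)|<0.92\qquad\text{whenever } Y\le2 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{error}]
Write $m=n+\frac1{24}$, $\nu=\nu(n)$ and $y=1/(2\nu^2)$. Then
\begin{equation}\label{cauchy}
q(n)=\int F(\tau)e^{-2\pi im\tau}\,d\tau ,
\end{equation}
taken over $\tau=x+iy$ with $-\frac1{2\nu}\le x\le1-\frac1{2\nu}$. On this line $|e^{-2\pi im\tau}|=e^{3/\pi}<e$.

To each reduced fraction $h/k$ with $k$ odd and $k\le\nu$, attach the arc $|kx-h|\le\frac1{2\nu}$ of the line. The arcs do not overlap, because $\frac1{kk'}\ge\frac1{2\nu k}+\frac1{2\nu k'}$. Those on our path are the ones with $0\le h<k$, and their number is at most $(\nu+1)^2/4<\nu^2/2$.

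On the arc of $h/k$ we have $|k\tau-h|^2\le2\cdot(2\nu)^{-2}=y$. Thus $Y\ge1$, and $|F-P_{h/k}|<0.06$ there. If $\tau$ lies on no arc, choose $h/k$ with $Y\ge\sqrt3/2$. When $k$ is odd, one of $|kx-h|$ and $ky$ exceeds $\frac1{2\nu}$, so $Y\le2$. Hence $|F(\tau)|<1$ for either parity of $k$, by Lemma \ref{local} and \eqref{small}. Replacing $F$ by $P_{h/k}$ on each arc, and by $0$ elsewhere, therefore changes \eqref{cauchy} by less than $e$.

Now extend each arc by the two vertical half-lines that run down from its endpoints. On them $Y\le2$, so by \eqref{small} each contributes less than $e/(2\pi m)<e/\nu^2$ to the integral of $P_{h/k}(\tau)e^{-2\pi im\tau}$. All the half-lines together contribute less than $e$. The extended path goes clockwise around $h/k$, and the integrand decays exponentially as $\im\tau\to-\infty$. By the residue theorem and \eqref{bessel}, the integral along this path equals $\omega_{h/k}e^{-2\pi imh/k}$ times
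\[
-\frac{2\pi i}{\sqrt2}\sum_{\ell\ge0}\frac{\bigl(\pi i/(24k^2)\bigr)^{\ell+1}(-2\pi im)^\ell}{(\ell+1)!\,\ell!}
=\frac{C}{k\nu}\,I_1\left(\frac\nu k\right),\qquad C=\frac{\sqrt2\,\pi^2}{12}>1 .
\]

The fraction $0/1$ yields $M(n)$. Two fractions have denominator $3$. There are fewer than $\nu/2$ further denominators $k$, each with at most $k$ fractions. Also $2e<6<\frac C4I_1(\nu/5)$, because $I_1(\nu/5)\ge I_1(5)>24$. Consequently
\[
|q(n)-M(n)|\le2e+\frac C\nu\left(\frac23I_1\Bigl(\frac\nu3\Bigr)+\frac\nu2I_1\Bigl(\frac\nu5\Bigr)\right)
<\frac C\nu\left(\frac23I_1\Bigl(\frac\nu3\Bigr)+\frac{3\nu}4I_1\Bigl(\frac\nu5\Bigr)\right).
\]
Divide by $M(n)=CI_1(\nu)/\nu$ and apply Lemma \ref{ratio}. As $\nu e^{-2\nu/15}<0.9$ for $\nu\ge25$, we get
\[
\left|\frac{q(n)}{M(n)}-1\right|<\left(\frac2{\sqrt3}+\frac{3\sqrt5}4\,\nu e^{-2\nu/15}\right)e^{-2\nu/3}<2.7\,e^{-2\nu/3}.
\]
The theorem follows from $|\log(1+\delta)|\le|\delta|/(1-|\delta|)$.
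\end{proof}

\section{Proof of Theorem \ref{step}}

Let $n\ge200$. The function $n^3e^{-2\nu(n-1)/3}$ is decreasing in this range, and its value at $200$ is $0.312\ldots<1/3$. By Theorem \ref{error}, $\log q$ and $\log M$ thus differ by less than $n^{-3}$ at each of $n-1$, $n$, $n+1$, $n+2$. So $\lambda=-\log Q$ differs from $\mu$ by less than $4n^{-3}$ at $n$ and at $n+1$.

Put $t=\mu(n+1)-4n^{-3}$. Lemma \ref{product} gives
\[
\min\{\lambda(n),\lambda(n+1)\}>t>\frac1{3n^{3/2}},
\]
so that $Q(n)<1$ and $Q(n+1)<1$. It also gives
\[
|\lambda(n+1)-\lambda(n)|<\frac{2\mu(n+1)}n+\frac8{n^3}<\frac{2t}n+\frac9{n^3}.
\]
Now $w=(1-e^{-\lambda})^{-1/2}$, and for $\lambda>0$,
\[
\left|\frac{dw}{d\lambda}\right|=\frac{e^{-\lambda/4}}{2\,\bigl(2\sinh(\lambda/2)\bigr)^{3/2}}<\frac1{2\lambda^{3/2}} .
\]
By the mean value theorem,
\[
|w(n+1)-w(n)|<\frac1{n\,t^{1/2}}+\frac{9}{2n^3\,t^{3/2}}<\frac{\sqrt3}{n^{1/4}}+\frac{24}{n^{3/4}} .
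\]
The last expression decreases with $n$ and is less than $0.92$ at $n=200$. \qed

\section{Proof of Theorem \ref{main}}

We begin with the reformulation announced in the introduction. Writing \eqref{turan} in terms of $Q$ follows \cite{CJW}. The elementary equivalence below takes the place of the sufficient condition of Jia \cite{Jia} that is used in \cite{DJ}.

\begin{lem}\label{heron}
Suppose that $Q(n)<1$ and $Q(n+1)<1$. Then the left side of \eqref{turan} minus the right side, for the sequence $q$, has the sign of $1-|w(n+1)-w(n)|$.
\end{lem}

\begin{proof}
Let $u=w(n)>1$ and $v=w(n+1)>1$. After division by $q(n)^2q(n+1)^2$, the difference becomes
\begin{align*}
&4\bigl(1-Q(n)\bigr)\bigl(1-Q(n+1)\bigr)-\bigl(1-Q(n)Q(n+1)\bigr)^2\\
&\qquad=\frac{4u^2v^2-(u^2+v^2-1)^2}{u^4v^4}
=\frac{\bigl((u+v)^2-1\bigr)\bigl(1-(u-v)^2\bigr)}{u^4v^4}.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
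For $n\ge200$, both assertions follow from Theorem \ref{step} and Lemma \ref{heron}.

The other cases involve only $q(32),\ldots,q(201)$. These are obtained by multiplying out $\prod_{\ell\le201}(1+X^\ell)$, and they are also listed in \cite[Table 24.5]{AS}. For $33\le n\le200$ the integer $q(n)^2-q(n-1)q(n+1)$ is positive, and Table \ref{tab} shows the resulting value of $w(n)$. This gives strict log-concavity. From $n=121$ on, consecutive entries differ by at most $0.96$. So $|w(n+1)-w(n)|<0.98$ for $121\le n\le199$, and Lemma \ref{heron} finishes the proof.
\end{proof}

\begin{table}[ht]
\centering\small
\caption{The values of $w(n)$ for $33\le n\le200$, with error less than $0.01$.}\label{tab}
\medskip
\begin{tabular}{r|cccccccccc}
\hline
$n$&$+0$&$+1$&$+2$&$+3$&$+4$&$+5$&$+6$&$+7$&$+8$&$+9$\\
\hline
30&&&&14.00&64.00&40.47&16.58&35.91&65.13&18.93\\
40&29.24&58.62&20.42&32.30&75.67&20.24&36.00&44.03&24.30&34.57\\
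50&40.02&26.20&34.07&42.48&28.53&33.93&41.71&29.58&36.70&42.85\\
60&30.63&37.62&43.50&32.24&39.70&41.82&34.16&40.73&42.32&36.55\\
70&40.27&43.86&37.69&41.72&45.18&38.72&43.19&45.23&40.39&44.59\\
80&45.68&41.97&45.28&47.03&43.38&46.09&47.87&44.77&47.21&49.04\\
90&45.88&48.30&49.78&47.25&49.59&50.49&48.55&50.59&51.54&49.87\\
100&51.45&52.60&50.99&52.61&53.65&52.03&53.67&54.59&53.27&54.78\\
110&55.44&54.47&55.75&56.46&55.65&56.69&57.50&56.71&57.79&58.48\\
120&57.76&58.82&59.44&58.89&59.85&60.40&59.95&60.84&61.40&61.04\\
130&61.81&62.37&62.09&62.81&63.38&63.09&63.82&64.34&64.13&64.83\\
140&65.28&65.16&65.81&66.25&66.19&66.76&67.23&67.18&67.75&68.20\\
150&68.16&68.73&69.15&69.16&69.70&70.09&70.15&70.65&71.05&71.13\\
160&71.60&72.00&72.10&72.56&72.95&73.05&73.51&73.89&74.01&74.46\\
170&74.82&74.97&75.39&75.75&75.92&76.33&76.68&76.86&77.26&77.61\\
180&77.80&78.19&78.54&78.73&79.12&79.45&79.66&80.04&80.37&80.59\\
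190&80.95&81.28&81.51&81.86&82.19&82.42&82.77&83.10&83.33&83.68\\
200&84.00&&&&&&&&&\\
\hline
\end{tabular}
\end{table}

\section{Concluding Remarks}

Neither threshold can be lowered. We have $q(32)^2-q(31)q(33)=-220$, and Table \ref{tab} shows that $w(121)-w(120)>1$.

The discriminant of $q(n-1)+3q(n)X+3q(n+1)X^2+q(n+2)X^3$ is $27$ times the difference of the two sides of \eqref{turan}. This cubic therefore has three distinct real zeros for every $n\ge121$.

Finally, $I_\beta(s)/s^\beta$ has a product expansion like \eqref{bessel} for every $\beta>-1$. The method of Lemma \ref{product} is thus available for other sequences with a single Bessel main term. We have not worked out the constants in any other case.

\end{document}
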